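\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\let\eps=\varepsilon
\newcommand{\ds}{\delta^{*}}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Clique factors in randomly perturbed multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $r$-partite graph with parts of size $n$ in which every vertex has at least $\alpha n$ neighbours in each other part, and add every edge between distinct parts independently with probability $p$. How large must $p$ be for the resulting graph to have a $K_r$-factor? Gomez-Leos and Martin found the threshold for $\alpha<1/r$ and asked for the threshold for triangles when $1/3\le\alpha<2/3$. We solve their problem: the threshold is $\log n/n$ at $\alpha=1/3$ and $1/n$ for $1/3<\alpha<2/3$.

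For every $r\ge4$ we determine the threshold when $\alpha>1-2/r$ and, apart from $\lfloor r/2\rfloor$ values of $\alpha$, when $\alpha<2/r$. The answer differs from the non-partite one of Han, Morris, and Treglown, as the threshold jumps $\lfloor r/2\rfloor-1$ times between $1/r$ and $2/r$. The jumps are located by an exact minimum degree theorem for fractional packings of transversals with a prescribed number of edges.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_r$-factor} of a graph is a partition of its vertex set into cliques of size $r$. In an $n$-vertex graph with $r\mid n$, such a partition is forced by minimum degree $(1-1/r)n$, by the Hajnal--Szemer\'edi Theorem~\cite{HS}. In the random graph $G_{n,p}$ it appears at $p=n^{-2/r}(\log n)^{1/\binom r2}$, by a theorem of Johansson, Kahn, and Vu~\cite{JKV}. The model of Bohman, Frieze, and Martin~\cite{BFM}, in which random edges are added to a deterministic dense graph, covers the ground between these two results. There the threshold changes only when the minimum degree passes a multiple of $n/r$.

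\begin{thm}[Balogh, Treglown, and Wagner~\cite{BTW}; Han, Morris, and Treglown~\cite{HMT}]\label{t:hmt}
Let $2\le s\le r$ and $1-\frac sr<\alpha<1-\frac{s-1}r$. The threshold for a $K_r$-factor in $G\cup G_{n,p}$, where $G$ ranges over the graphs with $\delta(G)\ge\alpha n$, is $n^{-2/s}$.
\end{thm}

The transition points $\alpha=1-s/r$ were settled in~\cite{BPSS,AKR,AKRT}.

This paper concerns the multipartite version of the problem. Let $G$ be an $r$-partite graph with parts $V_1,\dots,V_r$ of size $n$, and let $\ds(G)$ be the least number of neighbours that a vertex has in a part other than its own. The random graph $G_r(n,p)$ contains each pair of vertices from distinct parts independently with probability $p$, and we write $G^p=G\cup G_r(n,p)$. We call $\hat p=\hat p(n)$ the \emph{threshold for $(r,\alpha)$} if there are constants $c,C>0$ with the following two properties. For every sequence of graphs with $\ds(G)\ge\alpha n$, the graph $G^{C\hat p}$ has a $K_r$-factor \emph{with high probability} (w.h.p.), that is, with probability tending to $1$. For some such sequence, $G^{c\hat p}$ w.h.p.\ has none.

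For $\alpha>1-1/r$ no random edges are needed, as shown by Keevash and Mycroft~\cite{KM} and by Lo and Markstr\"om~\cite{LM1}. At the other end, Gomez-Leos and Martin~\cite{GM} proved that the threshold is $n^{-2/r}$ for $0<\alpha<1/r$. Both results agree with their non-partite counterparts. Gomez-Leos and Martin~\cite[Problem~37]{GM} asked for the threshold when $r=3$ and $\alpha\in[1/3,2/3)$. Our first result answers this question.

\begin{thm}\label{t:triangle}
The threshold for $(3,\alpha)$ is $\frac{\log n}n$ if $\alpha=\frac13$, and it is $\frac1n$ if $\frac13<\alpha<\frac23$.
\end{thm}

These are again the non-partite values~\cite{BPSS,HMT}. The second of them extends to all $r$.

\begin{thm}\label{t:large}
Let $r\ge3$ and $k\ge1$ be integers and let $\alpha>\frac{r-2}{r+k-1}$. There is $C>0$ such that if $\ds(G)\ge\alpha n$ and $p=Cn^{-1/k}$, then w.h.p.\ $G^p$ has a $K_r$-factor. For $1-\frac2r<\alpha<1-\frac1r$, the threshold for $(r,\alpha)$ is $\frac1n$.
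\end{thm}

At this point one might expect Theorem~\ref{t:hmt} to carry over in full. It does not, and a small example shows why. Let $r=4$ and $\alpha<1/3$. For $i=2,3,4$, split $V_i$ into a set $B_i$ of $\alpha n$ vertices, joined to everything in the other parts, and a remainder $A_i$. Split $V_1$ into three equal sets and join them completely to $A_2$, $A_3$, and $A_4$, respectively. Then $\ds(G)\ge\alpha n$. The sets $B_i$ have only $3\alpha n$ vertices in total, so linearly many cliques of a factor avoid them. Each such clique contains at most one edge of $G$. Hence the random graph must supply linearly many copies of $K_4$ minus an edge, which requires $p=\Omega(n^{-3/5})$. For $1/4<\alpha<1/3$ this is polynomially larger than the bound $n^{-2/3}$ of Theorem~\ref{t:hmt}.

Our main result for larger cliques shows that a whole sequence of such obstructions determines the threshold. Set
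\[
\alpha_j=\frac{r-2+j}{r(r-2)+j}\qquad\text{and}\qquad m_j=\frac r2-\frac j{r-1},
\]
so that $\frac1r=\alpha_0<\frac1{r-1}=\alpha_1<\alpha_2<\dots$, and $\alpha_j<\frac2r$ for $j<r$.

\begin{thm}\label{t:stairs}
Let $r\ge4$ and $q=\lfloor r/2\rfloor$.
\begin{enumerate}
\item If $1\le j<q$ and $\alpha_{j-1}<\alpha<\alpha_j$, then the threshold for $(r,\alpha)$ is $n^{-1/m_j}$.
\item If $\alpha_{q-1}<\alpha<\frac2r$, then the threshold for $(r,\alpha)$ is $n^{-2/(r-1)}$.
\end{enumerate}
\end{thm}

For $r=4$, Theorems~\ref{t:large} and~\ref{t:stairs}, together with~\cite{GM}, give the threshold on every open interval.

\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\alpha$ & $(0,\frac14)$ & $(\frac14,\frac13)$ & $(\frac13,\frac12)$ & $(\frac12,\frac34)$\\
\hline
non-partite & $n^{-1/2}$ & $n^{-2/3}$ & $n^{-2/3}$ & $n^{-1}$\\
\hline
$4$-partite & $n^{-1/2}$ & $n^{-3/5}$ & $n^{-2/3}$ & $n^{-1}$\\
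\hline
\end{tabular}
\end{center}
\smallskip

The lower bounds come from a construction that works in every range of $\alpha$.

\begin{prop}\label{p:lower}
Let $r\ge3$, $1\le s<r$, and $0\le j\le s/2$ be integers, and let
\[
0<\alpha<1-\frac{s(r-2)}{r(r-2)+j},\qquad m=\frac{s+1}2-\frac js .
\]
There are $c>0$ and graphs $G$ with $\ds(G)\ge\alpha n$ such that, for $p=cn^{-1/m}$, w.h.p.\ $G^p$ has no $K_r$-factor.
\end{prop}

For $j=1$ and $3\le s<r$ we have $m>s/2$, and the proposition applies to all $\alpha$ slightly above $1-s/r$. Consequently, the multipartite threshold equals $n^{-2/s}$ throughout the interval in Theorem~\ref{t:hmt} \emph{if and only if} $s=2$ or $s=r$. The same construction refutes a suggestion of He, Nie, and Yang~\cite{HNY} in Ramsey--Tur\'an theory (Remark~\ref{r:holes}).

We do not determine the threshold for $r\ge5$ and $2/r<\alpha<1-2/r$, nor at the endpoints of the above intervals when $r\ge4$.

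\subsection*{A fractional packing problem}
A \emph{transversal} is a set with exactly one vertex in each part, and a \emph{partial transversal} is a subset of one. A \emph{perfect fractional packing} assigns non-negative weights to transversals so that the weights at each vertex add up to $1$. The upper bounds in Theorem~\ref{t:stairs} rest on the following deterministic statement.

\begin{thm}\label{t:fractional}
Let $r\ge3$ and $j\ge0$ be integers with $r\ge2j+2$. Every $r$-partite graph $R$ with parts of size $\ell$ and $\ds(R)\ge\alpha_j\ell$ has a perfect fractional packing of transversals each of which spans at least $j+1$ edges.
\end{thm}

The graphs behind Proposition~\ref{p:lower} with $s=r-1$ show that $\alpha_j$ cannot be decreased.

\subsection*{Proof ideas}
In the non-partite setting a clique may take many vertices from a single cluster of a regular partition, and these vertices have essentially the same neighbours. This is why the random edges in Theorem~\ref{t:hmt} are only needed to form disjoint cliques of size at most $s$. In our setting a clique takes at most one vertex from each cluster. We therefore have to work with all transversals whose non-edges form a sufficiently sparse graph.

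We find fractional packings of such transversals by linear programming duality, a method used for multipartite graphs in~\cite{KM,LM1,MMS,GM}. Given weights on the vertices, the task is to exhibit one suitable transversal of at most average weight. For Theorem~\ref{t:large} a greedy choice suffices. For Theorem~\ref{t:fractional} we start from the lightest vertex of each part and replace some of these vertices, paying in weight for the edges that we gain. The difficulty is that a replaced vertex can no longer serve as a neighbour, while the degree condition leaves no slack.

A fractional packing of the reduced graph gives an almost spanning family of cliques, and we finish by absorption. The absorbing set is built from Montgomery's template~\cite{Mon} in the manner of Nenadov and Pehova~\cite{NP}. What has to be supplied here are small gadgets whose random edges are sparse enough and avoid the vertices to be absorbed. At the transition point $\alpha=1/3$ we use the case distinction of~\cite{BPSS,AKR,AKRT}. Either the reduced graph has the required packing, or $G$ has a large, almost independent set, inside which we first find a few triangles to correct the sizes.

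\subsection*{Paper structure}
Section~\ref{s:prelim} collects standard tools. In Section~\ref{s:main} we state the key lemmas and deduce Theorems~\ref{t:triangle}--\ref{t:stairs}. The results on fractional packings, including Theorem~\ref{t:fractional}, are proved in Section~\ref{s:fractional}. Sections~\ref{s:nonextremal} and~\ref{s:extremal} treat the non-extremal and the extremal case, and Section~\ref{s:lower} contains the lower bounds.

\section{Preliminaries}\label{s:prelim}

Throughout, $r\ge3$ is fixed and $n$ is sufficiently large. A vertex set is \emph{balanced} if it has equally many vertices in all parts. We write $\deg(v,A)$ for the number of neighbours of $v$ in $A$, and $L+v$ for $L\cup\{v\}$.

\begin{definition}
A graph $J$ is \emph{$m$-sparse} if $e(J')\le m(v(J')-1)$ for every non-empty subgraph $J'$ of $J$. The \emph{missing graph} of a transversal $T$ in $G$ is the complement of $G[T]$. A \emph{fractional $m$-factor} is a perfect fractional packing of transversals with $m$-sparse missing graphs.
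\end{definition}

A graph on $v$ vertices has at most $\frac v2(v-1)$ edges, and the orders $v_i$ of its blocks satisfy $\sum(v_i-1)\le v-1$. This gives the first two parts of the next fact, and the third is immediate from a degeneracy ordering.

\begin{fact}\label{f:sparse}
\begin{enumerate}
\item A graph with $r$ vertices and at most $\binom r2-j$ edges is $\max\{m_j,\frac{r-1}2\}$-sparse.
\item A graph whose blocks have at most $r-1$ vertices is $\frac{r-1}2$-sparse.
\item A $k$-degenerate graph is $k$-sparse.
\end{enumerate}
\end{fact}

\subsection{Probabilistic bounds}
We use Janson's Inequality in the following form~\cite[Section~2.2]{JLR}. Let $(E_x)_x$ be an indexed family of sets of potential edges, and let $I_x$ indicate that all of $E_x$ is present. Put $\mu=\sum_x\mathbb E I_x$ and $\bar\Delta=\sum\mathbb E I_xI_y$, where the second sum runs over all ordered pairs with $E_x\cap E_y\ne\emptyset$, including $x=y$. If the sets $E_x$ are non-empty, then all $I_x$ vanish with probability at most $\exp(-\mu^2/\bar\Delta)$.

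\begin{lemma}\label{l:janson}
For all $h\in\mathbb N$, $m\ge1$, and $\nu>0$ there is $C$ with the following property. Let $\mathcal F$ be a family of at least $\nu n^h$ ordered $h$-tuples of distinct vertices. For each $x\in\mathcal F$ let $J_x$ be an $m$-sparse graph on the entries of $x$ whose edges join distinct parts. If $p\ge Cn^{-1/m}$, then with probability at least $1-e^{-rn}$ some $J_x$ is a subgraph of $G_r(n,p)$.
\end{lemma}

\begin{proof}
After passing to a constant proportion of $\mathcal F$, we may assume that all $J_x$ are copies of one labelled graph $J$, and that $J$ has an edge. For $C\ge1$, every subgraph $J'\subseteq J$ with an edge satisfies $n^{v(J')}p^{e(J')}\ge Cn$. There are $O(n^{2h-v(J')})$ pairs of tuples whose graphs intersect in a copy of $J'$. Hence $\bar\Delta/\mu^2=O(1/(Cn))$, with an implied constant that depends only on $r$, $h$, and $\nu$.
\end{proof}

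\subsection{Regularity}
A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eps$-regular} if all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$ have a density within $\eps$ of that of $(X,Y)$. We need the multipartite degree form of Szemer\'edi's Regularity Lemma (see~\cite[Theorem~2.8]{MMS}).

\begin{lemma}\label{l:regularity}
For every $\eps>0$ there is $M$ such that the following holds for all $d\in[0,1]$ and all $r$-partite graphs $G$ with parts of sufficiently large size $n$. There are $\ell\le M$, a spanning subgraph $G'\subseteq G$, and $\ell$ disjoint \emph{clusters} in each part, all of the same size, such that
\begin{enumerate}
\item the clusters cover all but at most $\eps n$ vertices of each part;
\item every vertex loses at most $(d+\eps)n$ neighbours in each part when we pass to $G'$;
\item any two clusters in distinct parts form an $\eps$-regular pair in $G'$, of density $0$ or at least $d$.
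\end{enumerate}
\end{lemma}

The \emph{reduced graph} has the clusters as its vertices and the pairs of positive density as its edges. The Counting Lemma (see~\cite{KS}) has the following consequence when $\eps\ll d,\xi,1/r$. Let $T$ be a transversal of the reduced graph, and let $U_1,\dots,U_r$ be subsets of its clusters, each of relative size at least $\xi$. Then at least $(d/2)^{r^2}\prod_i|U_i|$ transversals of $U_1,\dots,U_r$ contain all the edges prescribed by $T$.

\subsection{Duality and templates}
The first lemma follows by separating the vector $(1/\ell,\dots,1/\ell)$ from the convex hull of the indicator vectors of the transversals in $\mathcal T$. We write $w(T)=\sum_{v\in T}w(v)$.

\begin{lemma}\label{l:dual}
Let $\mathcal T$ be a family of transversals in an $r$-partite graph $R$ with parts of size $\ell$. Suppose that for every $w\colon V(R)\to\mathbb R$ some $T\in\mathcal T$ has $w(T)\le w(V(R))/\ell$. Then there is a perfect fractional packing supported on $\mathcal T$.
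\end{lemma}

\begin{lemma}[Montgomery~\cite{Mon}]\label{l:template}
For every sufficiently large $q$ there is a bipartite graph of maximum degree at most $40$ with classes $X$ and $Y\cup Z$, where $Y\cap Z=\emptyset$, $|X|=3q$, and $|Y|=|Z|=2q$, such that $X$ and $Y\cup Z'$ have a perfect matching for every $q$-element set $Z'\subseteq Z$.
\end{lemma}

\section{Proofs of the main theorems}\label{s:main}

We first state the lemmas from which the upper bounds follow. The next definition records what we need to know about reduced graphs.

\begin{definition}
Let $\ds(G)\ge\alpha n$. An \emph{$\eta$-model} of $G$ is an $r$-partite graph $R$ with parts of some size $\ell$ and with $\ds(R)\ge(\alpha-\eta)\ell$, satisfying two further conditions. The vertices in its $i$-th part are disjoint subsets of $V_i$, each of size at least $(1-\eta)n/\ell$. The union of any independent set of $R$ spans at most $\eta n^2$ edges of $G$.
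\end{definition}

Call a pair $(\alpha,m)$ with $\alpha\in(0,1)$ \emph{admissible} if either $m\ge\frac{r-1}2$, or $m$ is a positive integer and $\alpha>\frac{r-2}{r+m-1}$.

\begin{lemma}[Non-extremal case]\label{l:nonextremal}
Let $(\alpha,m)$ be admissible and let $\eta>0$. There is $C$ such that the following holds for $p\ge Cn^{-1/m}$. If $\ds(G)\ge\alpha n$ and every $\eta$-model of $G$ has a fractional $m$-factor, then w.h.p.\ $G^p$ has a $K_r$-factor.
\end{lemma}

Besides Theorem~\ref{t:fractional}, we have two sources of fractional factors.

\begin{lemma}\label{l:greedy}
Let $k\in\mathbb N$. Every $r$-partite graph $R$ with parts of size $\ell$ and $\ds(R)\ge(1-\frac{k+1}r)\ell$ has a fractional $k$-factor.
\end{lemma}

\begin{lemma}\label{l:stability}
Let $R$ be a tripartite graph with parts of size $\ell$ and $\ds(R)\ge(\frac13-\eta)\ell$. If $R$ has no fractional $1$-factor, then it has an independent set with at least $(\frac23-5\eta)\ell$ vertices in each part.
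\end{lemma}

\begin{lemma}[Extremal case]\label{l:extremal}
Let $r=3$, $\eta_0=10^{-12}$, and $p\ge300\log n/n$. Suppose that $\ds(G)\ge n/3$, and that some set $A$ with at least $(\frac23-\eta_0)n$ vertices in each part spans at most $\eta_0n^2$ edges. Then w.h.p.\ $G^p$ has a triangle factor.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:large}]
The pair $(\alpha,k)$ is admissible, and $\alpha>1-\frac{k+1}{r+k-1}\ge1-\frac{k+1}r$. So for small $\eta$, Lemma~\ref{l:greedy} applies to every $\eta$-model, and Lemma~\ref{l:nonextremal} gives the first assertion. The second follows from the case $k=1$ and Proposition~\ref{p:lower} with $(s,j)=(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stairs}]
Let $1\le j\le q$ and $\alpha>\alpha_{j-1}$, and put $m=\max\{m_j,\frac{r-1}2\}$ and $\eta=\alpha-\alpha_{j-1}$. By Theorem~\ref{t:fractional}, every $\eta$-model has a perfect fractional packing of transversals with at least $j$ edges. By Fact~\ref{f:sparse}(i) this is a fractional $m$-factor. Lemma~\ref{l:nonextremal} shows that $p=Cn^{-1/m}$ suffices. Here $m=m_j$ if $j<q$, and $m=\frac{r-1}2$ if $j=q$.

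The lower bound in (i) is Proposition~\ref{p:lower} with $s=r-1$, since $1-\frac{(r-1)(r-2)}{r(r-2)+j}=\alpha_j$. The lower bound in (ii) is the case $(s,j)=(r-2,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:triangle}]
The range $\frac13<\alpha<\frac23$ is covered by Theorem~\ref{t:large}. Let $\alpha=\frac13$ and $\eta=\eta_0/6$. For $r=3$ the pair $(\frac13,1)$ is admissible. If every $\eta$-model of $G$ has a fractional $1$-factor, we apply Lemma~\ref{l:nonextremal}. Otherwise Lemma~\ref{l:stability} yields an independent set in some $\eta$-model. Its union spans at most $\eta n^2$ edges of $G$ and has at least $(\frac23-5\eta)(1-\eta)n\ge(\frac23-\eta_0)n$ vertices in each part, so Lemma~\ref{l:extremal} applies. The lower bound is Lemma~\ref{l:log}.
\end{proof}

\section{The fractional packings}\label{s:fractional}

In this section $V_1,\dots,V_r$ are the parts of $R$, and all adjacencies refer to $R$.

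\subsection{Degenerate missing graphs}
The greedy argument below is a variant of the one for fractional clique factors (compare~\cite{LM1,KM}).

\begin{proof}[Proof of Lemma~\ref{l:greedy}]
Let $w\colon V(R)\to\mathbb R$. For $x\in[0,1)$, let $f_h(x)$ be the weight of the $(\lfloor x\ell\rfloor+1)$-th lightest vertex of $V_h$. Then $f_h$ is non-decreasing and $\int_0^1f_h=w(V_h)/\ell$.

Go through the parts in an order $\pi(1),\dots,\pi(r)$. In step $i$, choose the lightest vertex of $V_{\pi(i)}$ that has at most $k$ non-neighbours among the vertices chosen so far. Each earlier vertex has at most $\frac{k+1}r\ell$ non-neighbours in $V_{\pi(i)}$, so at most $\frac{i-1}r\ell$ vertices are excluded. We obtain a transversal whose missing graph is $k$-degenerate and whose weight is at most $\sum_if_{\pi(i)}(\frac{i-1}r)$. The average of this bound over the $r$ cyclic orders is
\[
\sum_{h=1}^r\frac1r\sum_{i=1}^rf_h\Big(\frac{i-1}r\Big)\le\sum_{h=1}^r\int_0^1f_h=\frac{w(V(R))}\ell .
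\]
Now apply Lemma~\ref{l:dual} and Fact~\ref{f:sparse}(iii).
\end{proof}

\subsection{Transversals with many edges}

\begin{proof}[Proof of Theorem~\ref{t:fractional}]
Write $\alpha=\alpha_j$, $\beta=1-\alpha$, and $\gamma=\frac\beta{r-2}=\frac{r-1}{r(r-2)+j}$. Then
\begin{equation}\label{e:identities}
r\alpha-j\gamma=1\qquad\text{and}\qquad\frac\alpha\gamma=1+\frac{j-1}{r-1}.
\end{equation}
Suppose that the theorem fails. By Lemma~\ref{l:dual} there is a weight function $w$ such that every transversal with at least $j+1$ edges is heavier than $\mu_1+\dots+\mu_r$, where $\mu_i=w(V_i)/\ell$. Adding a constant on each part, we may assume that the minimum of $w$ on $V_i$ is $0$, attained at $u_i$. Some transversal contains a spanning star, and thus at least $j+1$ edges. We can therefore rescale $w$ so that the lightest transversal with at least $j+1$ edges has weight $1$. Then $\sum_i\mu_i<1$. Since partial transversals can be completed with the vertices $u_i$,
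\begin{itemize}
\item[($\ast$)] every partial transversal that spans at least $j+1$ edges has weight at least $1$.
\end{itemize}
Put $\rho_i=\mu_i/\alpha$ and $\delta_i=\alpha-\mu_i$, and order the parts so that $\delta_1\ge\dots\ge\delta_r$. Note that $\delta_i\le\alpha$, and that \eqref{e:identities} gives
\begin{equation}\label{e:deficit}
\delta_1+\dots+\delta_r>j\gamma .
\end{equation}

\begin{claim}\label{c:average}
Let $T$ be a non-empty partial transversal that avoids $V_i$.
\begin{enumerate}
\item Some $v\in V_i$ has $\deg(v,T)\ge1$ and $w(v)\le\rho_i\deg(v,T)/|T|$.
\item If $|T|\ge2$ and $\delta_i>\frac\beta{|T|-1}$, then some $v\in V_i$ has $\deg(v,T)\ge2$ and $w(v)<\frac{\deg(v,T)-1}{|T|-1}$.
\end{enumerate}
\end{claim}

\begin{proof}
The average of $\deg(v,T)$ over $V_i$ is at least $\alpha|T|$. So the sum of $\rho_i\deg(v,T)/|T|$ over the vertices with $\deg(v,T)\ge1$ is at least $\mu_i\ell=w(V_i)$, which proves (i). Similarly, the average of $\frac{\deg(v,T)-1}{|T|-1}$ is at least $\alpha-\frac\beta{|T|-1}$, which exceeds $\mu_i$ in the situation of (ii). Some vertex therefore satisfies the strict inequality, and $w\ge0$ forces $\deg(v,T)\ge2$.
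\end{proof}

Let $t^*$ be the number of indices with $\delta_i>0$. By \eqref{e:deficit}, $t^*\ge1$. For $1\le t\le\min\{t^*,j+1\}$ put $U_t=\{u_{t+1},\dots,u_r\}$. For each $i\le t$, use Claim~\ref{c:average}(i) to fix a vertex $v_i^t\in V_i$ with $d_i^t\ge1$ neighbours in $U_t$ and
\begin{equation}\label{e:price}
w(v_i^t)\le\frac{\rho_id_i^t}{r-t}<\frac{d_i^t}{r-t}.
\end{equation}

\begin{claim}\label{c:single}
For every $t$ with $1\le t\le\min\{t^*,j+1\}$ we have $d_1^t+\dots+d_t^t\le j$.
\end{claim}

\begin{proof}
Take the least $t$ for which this fails. Each $d_i^t$ is at most $j$, since $U_t+v_i^t$ has weight less than $1$. In particular, $t\ge2$. Put $\omega=r-t-j-1$, so that $\omega\ge j+1-t\ge0$. By \eqref{e:price}, we contradict ($\ast$) if we can form a partial transversal from the vertices $u_i$ and some of the vertices $v_i^t,v_i^{t-1}$ in such a way that the edges counted by the corresponding numbers $d_i^t,d_i^{t-1}$ are all present and their total lies in
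\[
I=\{j+1,\dots,j+1+\omega\}.
\]
Let $M\subseteq[t]$ be inclusion-minimal with $\sum_{i\in M}d_i^t\ge j+1$, so $|M|\ge2$. If this sum lies in $I$, we use $U_t\cup\{v_i^t:i\in M\}$.

Otherwise the minimality of $M$ gives $d_i^t\ge\omega+2$ for all $i\in M$. Let $M'\subseteq[t-1]$ be obtained from $M$ by deleting its largest element. Start with $U_{t-1}\cup\{v_i^t:i\in M'\}$, whose total is at most $j$, and add the vertices $v_i^{t-1}$ with $i\in[t-1]\setminus M'$ one at a time. By the minimality of $t$, each step raises the total by $d_i^{t-1}\le j-(t-2)\le\omega+1$. At the end the total is at least $(\omega+2)+(t-2)\ge j+1$. Hence at some stage it lies in $I$.
\end{proof}

As $d_i^t\ge1$, the claim implies $t^*\le j$. From now on let $t=t^*$, drop the superscript $t$, and set
\[
y=j-t,\qquad h=y+1,\qquad b=r-h-1,\qquad\sigma=\frac{j(j-1)}{r-2+j}\le\frac{j-1}3 .
\]
The last inequality holds because $r\ge2j+2$. By Claim~\ref{c:single}, \eqref{e:deficit}, and \eqref{e:identities},
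\begin{equation}\label{e:rho}
\sum_{i\le t}(d_i-1)\le y\qquad\text{and}\qquad0\le\sum_{i\le t}\rho_i<t-\frac{j\gamma}\alpha=\sigma-y .
\end{equation}
In particular $y<\sigma$. It follows that
\begin{equation}\label{e:numbers}
t-1=j-1-y>2\sigma,\qquad h<t,\qquad b\ge2j-y>4\sigma,\qquad b<2(r-t).
\end{equation}

The vertices $v_i$ alone give too few edges. The next claim allows us to gain two edges from each of the first $h$ parts, once the other vertices $v_i$ are admitted as neighbours.

\begin{claim}\label{c:double}
We have $\delta_h>\beta/b$.
\end{claim}

\begin{proof}
Note that $\beta/b=\gamma(1+y/b)$. If the claim fails, then
\[
\sum_{i\le t}\delta_i\le y\alpha+(t-y)\frac\beta b=\gamma\Big(t+y\Big(\frac{j-1}{r-1}+\frac{t-y}b\Big)\Big).
\]
Both fractions on the right are at most $\frac12$, since $r\ge2j+2$ and $2(t-y)\le2j-y\le b$. So the sum is at most $\gamma(t+y)=j\gamma$, contrary to \eqref{e:deficit}.
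\end{proof}

Let $T=U_t\cup\{v_{h+1},\dots,v_t\}$ and $x=\sum_{h<i\le t}(d_i-1)\le y$. Then $|T|=b+1$, and $T$ spans at least $t-h+x=j+1-N$ edges, where $N=2h-x>0$. By \eqref{e:price} we have $w(v_i)\le(\rho_i+d_i-1)/(r-t)$. Together with \eqref{e:rho} and \eqref{e:numbers}, this gives
\begin{equation}\label{e:cost}
w(T)\le\frac{2(\sigma-y+x)}b\qquad\text{and}\qquad w(T)\le\sum_{i\le t}w(v_i)\le\frac{2\sigma}b\le\frac{t-1}b .
\end{equation}
By Claims~\ref{c:double} and~\ref{c:average}(ii), for each $i\le h$ there is $z_i\in V_i$ with $D_i\ge2$ neighbours in $T$ and $w(z_i)<(D_i-1)/b$. As $\sum_{i\le h}D_i\ge2h\ge N$, we may choose an inclusion-minimal set $M\subseteq[h]$ with $\sum_{i\in M}D_i\ge N$. The partial transversal $T'=T\cup\{z_i:i\in M\}$ spans at least $j+1$ edges.

\smallskip
\textbf{Case 1.} $|M|\ge2$. By minimality, $\sum_{i\in M}D_i\le2(N-1)$, and so $\sum_{i\in M}(D_i-1)\le2N-4=4y-2x$. Therefore
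\[
w(T')<\frac{2(\sigma-y+x)+4y-2x}b=\frac{2(\sigma+y)}b<\frac{4\sigma}b<1,
\]
contrary to ($\ast$).

\smallskip
\textbf{Case 2.} $M=\{i\}$. Let $g=b+1-D_i$ be the number of non-neighbours of $z_i$ in $T$, so that $w(z_i)<1-g/b$. If $g\ge t-1$, then $w(T')<1$ by \eqref{e:cost}, contrary to ($\ast$). If $g<t-1$, take $U_t+z_i$ and add the $g$ lightest of the $t-1$ vertices $v_k$ with $k\in[t]\setminus\{i\}$. By \eqref{e:cost} the added vertices have total weight at most $g/b$, so we obtain a partial transversal of weight less than $1$. The vertex $z_i$ has at least $r-t-g\ge j+1-g$ neighbours in $U_t$, and each added vertex has at least one. This contradicts ($\ast$) once more.
\end{proof}

\subsection{Stability for triangles}

\begin{proof}[Proof of Lemma~\ref{l:stability}]
A transversal of a tripartite graph has a $1$-sparse missing graph as soon as it contains an edge. Suppose that $R$ has a fractional matching of total weight $\ell$. For each $i$, the unused capacity of $V_i$ equals the total weight of the edges avoiding $V_i$. Distributing this capacity proportionally over those edges gives a fractional $1$-factor.

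So there is no such fractional matching, and the bipartite double cover of $R$ has no matching of size $2\ell$. By the defect form of Hall's Theorem, some $S\subseteq V(R)$ has $|S|-|N(S)|>\ell$. The set $I=S\setminus N(S)$ is independent and $N(I)\subseteq N(S)\setminus S$, whence $|I|-|N(I)|>\ell$. In particular $I$ meets at least two parts, so $N(I)$ has at least $(\frac13-\eta)\ell$ vertices in each of the three parts. Thus $|I|>(2-3\eta)\ell$, while $|I\cap V_i|\le(\frac23+\eta)\ell$ for each $i$. The lemma follows.
\end{proof}

\section{The non-extremal case}\label{s:nonextremal}

In this section we prove Lemma~\ref{l:nonextremal}.

\subsection{Linking two vertices}
The following notion is a form of the reachability of Lo and Markstr\"om~\cite{LM2}.

\begin{definition}
Let $u,v$ be distinct vertices in the same part of an $r$-partite graph $\Gamma$. A \emph{link} for $u,v$ is a set $L$ of at most $r^3$ other vertices such that both $\Gamma[L+u]$ and $\Gamma[L+v]$ have $K_r$-factors. We say that $\Gamma$ is \emph{$\kappa$-linked} if all such $u,v$ have a link disjoint from any prescribed set $W$ of at most $\kappa n$ vertices.
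\end{definition}

\begin{lemma}\label{l:links}
If $(\alpha,m)$ is admissible, then there are $\kappa,C>0$ such that for $\ds(G)\ge\alpha n$ and $p\ge Cn^{-1/m}$, w.h.p.\ $G^p$ is $\kappa$-linked.
\end{lemma}

\begin{proof}
Fix $u,v\in V_1$, say, and $W$. For some $h\le r^3$ we shall find $\Omega(n^h)$ ordered $h$-tuples outside $W\cup\{u,v\}$, each of which becomes a link when an $m$-sparse graph on its entries is added to $G$. The implied constant depends only on $r$, $\alpha$, and $m$. Lemma~\ref{l:janson} and a union bound over the at most $(rn)^22^{rn}$ choices of $u$, $v$, and $W$ then finish the proof. An \emph{$i$-set} is a partial transversal that meets every part except $V_i$. All vertices below are chosen outside $W\cup\{u,v\}$, and adjacency refers to $G$.

\smallskip
\textbf{Case 1.} $m$ is an integer and $\alpha>\frac{r-2}{r+m-1}$. Put $\beta=1-\alpha$ and $\lambda=\beta\frac{r+m-1}{m+1}<1$, and let $\kappa=(1-\lambda)/2$. Choose distinct vertices one at a time, as follows.
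\begin{itemize}
\item Choose a $1$-set $K\subseteq N(u)$, each vertex having at most $m$ non-neighbours among the earlier vertices of $K$. Then choose $z\in V_1$ with at most $m$ non-neighbours in $K$.
\item Choose a $1$-set $K'\subseteq N(v)$ and $z'\in V_1$ in the same way.
\item Choose a $1$-set $K''$, each vertex having at most $m$ non-neighbours among $z$, $z'$, and the earlier vertices of $K''$.
\end{itemize}
For a vertex of $K$ or $K'$, these conditions exclude at most $\beta n+\frac{r-2}{m+1}\beta n=\lambda n$ candidates. For any other vertex they exclude at most $\frac r{m+1}\beta n\le\lambda n$. So there are $\Omega(n)$ choices in every step.

Let $J$ consist of the non-edges inside $K+z$, $K'+z'$, $K''+z$, and $K''+z'$. The order of our choices shows that $J$ is $m$-degenerate, and hence $m$-sparse. In $G\cup J$, the set $K\cup K'\cup K''\cup\{z,z'\}$ is a link. The two factors are
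\[
K+u,\quad K''+z,\quad K'+z'\qquad\text{and}\qquad K+z,\quad K''+z',\quad K'+v .
\]

\smallskip
\textbf{Case 2.} $m\ge\frac{r-1}2$. Let $\kappa=\alpha/2$. Choose $1$-sets $K=\{k_2,\dots,k_r\}\subseteq N(u)$ and $K'=\{k'_2,\dots,k'_r\}\subseteq N(v)$, with $k_i,k_i'\in V_i$. For each $i\in\{2,\dots,r\}$ choose also
\begin{itemize}
\item two $i$-sets $S_i=\{s_{ia}:a\ne i\}$ and $S'_i=\{s'_{ia}:a\ne i\}$, with $s_{ia},s'_{ia}\in V_a$, each containing a spanning star of $G$, and
\item for each $a\ne i$, an $a$-set $D_{ia}\subseteq N(s_{ia})\cap N(s'_{ia})$.
\end{itemize}
To count the choices for a given $i$, first ignore $S_i'$. The required edges then form a tree, so by the degree condition a positive proportion $\theta$ of all tuples $(S_i,(D_{ia})_a)$ is suitable, where $\theta$ is bounded below in terms of $r$ and $\alpha$. By the Cauchy--Schwarz Inequality, at least a $\theta^2$ proportion of all tuples $(S_i,S_i',(D_{ia})_a)$ is suitable. Tuples with a repeated vertex are negligible. Altogether there are $\Omega(n^h)$ choices, where $h=(r-1)(r^2+1)\le r^3$ is the number of chosen vertices.

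Let $J$ consist of the non-edges inside the sets $K$, $K'$, $S_i+k_i$, $S'_i+k'_i$, and $D_{ia}$. These sets are pairwise disjoint, except that $S_i+k_i$ meets $K$ in $k_i$ and $S_i'+k_i'$ meets $K'$ in $k_i'$. So every block of $J$ lies inside one of them. The centre of the star in $S_i$ or $S_i'$ has degree at most $1$ in $J$. Hence every block has at most $r-1$ vertices, and $J$ is $m$-sparse by Fact~\ref{f:sparse}(ii).

In $G\cup J$ the chosen vertices form a link. With $u$ we use the cliques $K+u$, all $S_i'+k_i'$, and all $D_{ia}+s_{ia}$. With $v$ we use $K'+v$, all $S_i+k_i$, and all $D_{ia}+s'_{ia}$.
\end{proof}

\subsection{The absorbing set}
The next lemma is a partite form of the absorbing lemma in~\cite{NP} (see also~\cite{HNY}). We include the proof for completeness.

\begin{lemma}\label{l:absorb}
For all $\kappa,\gamma\in(0,1)$ there is $\xi>0$ such that every $\kappa$-linked $r$-partite graph $\Gamma$ with parts of size $n$ has a balanced set $A$ of at most $\gamma n$ vertices with the following property. For every balanced set $U$ disjoint from $A$ with $|U|\le\xi n$, the graph $\Gamma[A\cup U]$ has a $K_r$-factor.
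\end{lemma}

\begin{proof}
Links provide a copy of $K_r$ through any vertex $v$ whose other vertices avoid any $\kappa n$ given ones. Hence $v$ has a \emph{fan} of at least $\kappa n/r$ disjoint $(r-1)$-sets, each forming a clique with $v$.

Next, let $S$ be a transversal and $|W|\le\kappa n/2$. Take a copy $Q$ of $K_r$ outside $S\cup W$. For each $i$, take a link for the vertices of $S$ and $Q$ in $V_i$, these links being disjoint from one another and from $S\cup Q\cup W$. The union $A_S$ of $Q$ and the links has at most $2r^4$ vertices, and both $A_S$ and $A_S\cup S$ span graphs with $K_r$-factors. We call $A_S$ an \emph{absorber} for $S$.

Let $\rho\ll\kappa,\gamma,1/r$ and $\theta=\rho^{r-1}\kappa/(2r)$. Select each vertex with probability $\rho$, apply Chernoff's bound, and then enlarge the selected set. This gives sets $Z_i\subseteq V_i$ of size $\lfloor2\rho n\rfloor$ such that every fan has at least $\theta n$ members inside $Z=\bigcup_iZ_i$. Put $b=\lfloor\theta n/(2r)\rfloor$ and $q=\lfloor2\rho n\rfloor-b\ge b$.

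For each $i$, choose a set $Y_i\subseteq V_i$ of size $2q$ and a family $X_i$ of $3q$ $i$-sets, with all these sets disjoint from one another and from $Z$. Place a copy of the graph from Lemma~\ref{l:template} between $X_i$ and $Y_i\cup Z_i$, after deleting $q-b$ vertices from its class $Z$. Every edge of these $r$ templates defines a transversal. Choose absorbers for these transversals greedily, disjoint from one another and from all previously chosen vertices. Let $A$ be the set of all chosen vertices, including $Z$. It is balanced, and $|A|=O(r^5\rho n)\le\min\{\gamma,\kappa/2\}n$, so the greedy choice is possible.

Let $\xi=\theta/(3r)$, and let $U$ have $y$ vertices in each part, where $ry\le\xi n\le b$. Using the fans, cover $U$ by disjoint cliques whose other vertices lie in $Z$. This takes $(r-1)y$ vertices from each $Z_i$. Then choose $b-(r-1)y$ further disjoint cliques inside $Z$. Both steps are possible because only $rb<\theta n$ vertices of $Z$ are used in total. Exactly $q$ vertices remain in each $Z_i$, so each template has a perfect matching on its remaining vertices. Use the factor of $A_S\cup S$ for every transversal $S$ in these matchings, and the factor of $A_S$ for every other template edge.
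\end{proof}

\subsection{From fractional factors to clique factors}

\begin{proof}[Proof of Lemma~\ref{l:nonextremal}]
We may assume that $\eta<\alpha$. Take $\kappa$ from Lemma~\ref{l:links}, and $\xi$ from Lemma~\ref{l:absorb} with $\gamma=\eta/4$. Put $d=\eta/(4r^2)$ and $\xi'=\xi/(3r)$, choose $\eps\ll d,\xi'$, and take $M$ from Lemma~\ref{l:regularity}. Finally, let $\nu=(d/2)^{r^2}(\xi'/(2M))^r$ and let $C$ be large. By Lemma~\ref{l:links}, and by Lemma~\ref{l:janson} with a union bound over $2^{rn}$ choices, w.h.p.\ $G^p$ is $\kappa$-linked and has the following property.
\begin{itemize}
\item[(P)] Whenever sets $U_i\subseteq V_i$, $i\in[r]$, have at least $\nu n^r$ transversals with an $m$-sparse missing graph in $G$, their union contains a copy of $K_r$ in $G^p$.
\end{itemize}
Fix such an outcome, and let $A$ be given by Lemma~\ref{l:absorb}.

Apply Lemma~\ref{l:regularity} to $G-A$. Let $R$ be the reduced graph and let $L$ be the size of the clusters, so that $(1-\eta/2)n/\ell\le L\le n/\ell$. In $G'$, a vertex of a cluster has at least $(\alpha-\gamma-d-2\eps)n$ neighbours in the clusters of any other part. Hence $\ds(R)\ge(\alpha-\eta)\ell$. The union of an independent set of $R$ spans no edge of $G'$, and so it spans at most $r^2(d+\eps)n^2\le\eta n^2$ edges of $G$. Thus $R$ is an $\eta$-model, and it has a fractional $m$-factor $(x_T)_T$.

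For each transversal $T$ in its support, we choose $\lfloor(1-\xi')x_TL\rfloor$ copies of $K_r$ in the clusters of $T$, one at a time and all disjoint. At every moment each cluster has at least $\xi'L$ unused vertices. By the Counting Lemma, the unused vertices in the clusters of $T$ have at least $\nu n^r$ transversals whose missing graph is contained in that of $T$. So (P) supplies the next clique.

The uncovered vertices of $G-A$ form a balanced set $U$ with $|U|\le r(\eps n+\xi'n+M^r)\le\xi n$. A $K_r$-factor of $G^p[A\cup U]$ completes the proof.
\end{proof}

\section{The extremal case}\label{s:extremal}

\begin{proof}[Proof of Lemma~\ref{l:extremal}]
Put $\zeta=\sqrt{\eta_0}=10^{-6}$. We expose three independent copies $G_1,G_2,G_3$ of $G_3(n,p')$, where $p'=100\log n/n$; their union can be coupled to lie inside the random part of $G^p$. Degrees and neighbours refer to $G$ unless stated otherwise.

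We may assume that each $A_i=A\cap V_i$ has exactly $\lceil(\frac23-\eta_0)n\rceil$ vertices. Let $B_i=V_i\setminus A_i$ and $B=\bigcup_iB_i$, so that $n/3\le|B_i|\le(\frac13+\eta_0)n$. By the degree condition, a vertex $v\in A_i$ has at most $\eta_0n+\deg(v,A_k)$ non-neighbours in $B_k$, for $k\ne i$. Hence at most $6\eta_0n^2$ pairs between $A$ and $B$, with ends in distinct parts, are non-edges.

Let $A^*$ consist of the vertices $v\in A$ with $\deg(v,A)\le\zeta n$. Let $B^*$ consist of the vertices of $B$ with at most $\zeta n$ non-neighbours in $A$ outside their own part. Then
\[
|A\setminus A^*|\le2\zeta n\qquad\text{and}\qquad|B\setminus B^*|\le6\zeta n,
\]
and a vertex of $A^*$ has at most $2\zeta n$ non-neighbours in each set $B_k$ outside its own part. Define
\[
H=\{v\in V(G):\deg(v,A)\ge n/1000\}\qquad\text{and}\qquad t=\max\{0,n-|H|\}.
\]
We have $B^*\subseteq H$ and $A^*\cap H=\emptyset$. Consequently $t\le6\zeta n$, $|H|\le n+3\zeta n$, and $G-H$ has maximum degree at most $n/500$. Fix $S\subseteq H$ with $|S|=n-t$. Our factor will consist of $t$ triangles that avoid $S$ and $n-t$ triangles with exactly one vertex in $S$.

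\smallskip
\textbf{Step 1. Finding $t$ triangles outside $H$.}
Suppose that $t\ge1$. Then some part, say $V_1$, contains at most $(n-t)/3$ vertices of $H$. Every vertex of $V_2$ therefore has at least $t/3$ neighbours in $V_1\setminus H$. Since $|V_2\setminus H|\ge0.6n$, there are at least $tn/5$ edges between $V_1\setminus H$ and $V_2\setminus H$.

Fix a set $W$ of at most $3t$ vertices. Of these edges, $e\ge tn/5-3tn/500\ge tn/6$ avoid $W$, and $V_3\setminus(H\cup W)$ has $N\ge n/2$ vertices. For each such edge $xy$ and each such vertex $z$, consider the event that $xz,yz\in G_1$. In the notation of Janson's Inequality,
\[
\mu=eNp'^2\qquad\text{and}\qquad\bar\Delta\le\mu+N\cdot2e\cdot\frac n{500}\cdot p'^3\le\mu np' .
\]
So none of these events occurs with probability at most $\exp(-eNp'/n)\le\exp(-tnp'/12)\le n^{-8t}$. There are at most $n^{4t}$ sets $W$. Hence w.h.p.\ $(G\cup G_1)-H$ has a triangle avoiding any $3t$ vertices, and we can choose $t$ disjoint triangles in it.

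\smallskip
\textbf{Step 2. Covering the atypical vertices.}
Call the vertices of $A^*\cup(B^*\cap S)$ \emph{typical}. At most $11\zeta n$ vertices are atypical. We cover the unused ones, one at a time, by triangles that contain two typical vertices and exactly one vertex of $S$. Steps 1 and 2 together use at most $60\zeta n$ vertices.

First expose the edges of $G_2$ between typical vertices. By a union bound, w.h.p.\ any two sets of at least $\zeta n$ typical vertices in distinct parts are joined by such an edge. The edges of $G_2$ from an atypical vertex $v$ to typical vertices are exposed only when $v$ is processed. Say $v\in V_1$.

If $v\in S$, then $v$ has at least $n/2000$ neighbours in one of $A_2,A_3$, say in $A_2$. At least $n/4000$ of them are unused vertices of $A^*$. Hence at least $n/2$ unused vertices of $A^*\cap V_3$ are joined in $G_2$ to one of these neighbours. Any edge of $G_2$ from $v$ to such a vertex completes a suitable triangle.

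If $v\notin S$, we first look for an edge of $G_2$ from $v$ to an unused vertex $x\in B^*\cap S\cap V_2$. We then look for one from $v$ to an unused neighbour of $x$ in $A^*\cap V_3$. Each time there are at least $n/4$ candidates.

In both cases we fail with probability at most $2(1-p')^{n/4}\le2n^{-25}$, so w.h.p.\ all atypical vertices get covered.

\smallskip
\textbf{Step 3. Completing the factor.}
Let $n'$ vertices remain in each part. All of them are typical, and exactly $n'$ of them lie in $S$. Let $S_i$ be the set of remaining vertices of $S\cap V_i$, and note that $|S_i|\ge n/4$. For $\{i,k,l\}=\{1,2,3\}$, the other remaining vertices of $V_i$ lie in $A^*$, and there are $n'-|S_i|=|S_k|+|S_l|$ of them. Split them into sets $A_i^k$ and $A_i^l$ of sizes $|S_k|$ and $|S_l|$.

Now expose $G_3$. By the Erd\H os--R\'enyi theorem on perfect matchings in random bipartite graphs (see~\cite[Chapter~4]{JLR}), w.h.p.\ for each $k$ it has a perfect matching $M_k$ between $A_i^k$ and $A_l^k$. Each vertex of $S_k$ forms a triangle with all but at most $\zeta n$ edges of $M_k$. Each edge of $M_k$ forms a triangle with all but at most $4\zeta n$ vertices of $S_k$. By Hall's Theorem, $S_k$ can be perfectly matched with $M_k$, and the resulting triangles complete the factor.
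\end{proof}

\section{The lower bounds}\label{s:lower}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Put $b=\max\{0,\alpha-\frac{1-\alpha}{r-2}\}$, so that $b+\frac{1-b}{r-1}\ge\alpha$. Partition each $V_i$ into sets $A_i$ and $B_i$, where $|B_i|=\lceil bn\rceil+2$ for $i\le j$ and $|B_i|=\lceil\alpha n\rceil$ for $i>j$. Join every vertex of $B=\bigcup_iB_i$ to all vertices in the other parts. For $i\le j$, split $A_i$ as evenly as possible into $r-1$ sets $A_i^k$, $k\ne i$, and join $A_i^k$ completely to $A_k$. The resulting graph $G$ has $\ds(G)\ge\alpha n$.

Let $A=\bigcup_iA_i$. Every edge inside $A$ joins some $A_i^k$ with $i\le j$ to $A_k$. A partial transversal has at most one such edge for each $i$. Therefore
\begin{equation}\label{e:few}
\text{every partial transversal inside $A$ spans at most $j$ edges of $G$.}
\end{equation}
Next we check that $(r-j)\alpha+jb<r-s$. If $j=0$ or $\alpha\ge\frac1{r-1}$, the left side equals $r\alpha-j\frac{1-\alpha}{r-2}$, and the inequality is our assumption on $\alpha$. Otherwise $b=0$ and $(r-j)\alpha<1$. It follows that $|A|\ge(s+\theta)n$ for some $\theta>0$ and all large $n$.

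A $K_r$-factor has $n$ cliques, so at least $\theta n/r$ of them have more than $s$ vertices in $A$. By \eqref{e:few}, the random graph then contains at least $\theta n/r$ subgraphs with $s+1$ vertices and $\binom{s+1}2-j=ms$ edges. For $p=cn^{-1/m}$, the expected number of such subgraphs is $O(c^{ms}n)$. As $m\ge s/2$, each of these graphs is $m$-sparse, so each of its subgraphs with an edge has $\Omega(n)$ expected copies. By Chebyshev's Inequality (see~\cite[Section~3.1]{JLR}), their number is w.h.p.\ at most twice its expectation. For small $c$ this is less than $\theta n/r$.
\end{proof}

The logarithm at $\alpha=1/3$ is caused by isolated vertices, as in~\cite{BPSS}.

\begin{lemma}\label{l:log}
There are tripartite graphs $G$ with $\ds(G)\ge n/3$ such that, for $p=\frac{\log n}{4n}$, w.h.p.\ $G^p$ has no triangle factor.
\end{lemma}

\begin{proof}
Take the above construction with $r=3$, $j=0$, and $\alpha=1/3$. Then $A$ is independent in $G$ and $|A|\ge2n-2$. W.h.p.\ the graph $G^p[A]$ has at most $(\log n)^4$ triangles, by Markov's Inequality, and at least $\sqrt n$ isolated vertices, by the second moment method. A triangle through an isolated vertex of $G^p[A]$ has no other vertex in $A$. So $n$ disjoint triangles cover at most $2n+(\log n)^4-\sqrt n<|A|$ vertices of $A$.
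\end{proof}

\begin{remark}\label{r:holes}
He, Nie, and Yang~\cite{HNY} suggested that $\ds(G)\ge(1-\frac2r+o(1))n$ should force a $K_r$-factor if any two linear-sized sets in distinct parts are joined by an edge. This is false for every $r\ge4$. Take the graph $G$ from the proof of Proposition~\ref{p:lower} with $s=2$, $j=1$, and
\[
1-\frac2r<\alpha<1-\frac{2(r-2)}{(r-1)^2}.
\]
Given $\eps>0$, let $F$ be a triangle-free $r$-partite graph of bounded maximum degree, on the same parts, in which any two sets of size $\eps n$ in distinct parts are joined by an edge. Such a graph is obtained from $G_r(n,D/n)$, with $D$ large, by deleting the edges in triangles and the edges at vertices of very large degree. Remove from $G$ every edge whose ends have a common neighbour in $F$, and then add $F$. Degrees drop by only $O(1)$. By \eqref{e:few}, a triangle inside $A$ would have two edges in $F$, and then its third edge cannot be present. Since $|A|>2n$, there is no $K_r$-factor.
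\end{remark}

\end{document}
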